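\documentclass[12pt]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[Fractional Dehn twists and triangles]
{Fractional Dehn Twists and a Signed Count of Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{fractional Dehn twist, pseudo-Anosov, fibred knot, cable,
Stallings twist, overtwisted}

\begin{document}

\begin{abstract}
Kazez and Roberts found infinitely many fibred knots in $S^3$ whose monodromy
is pseudo-Anosov and right-veering with fractional Dehn twist coefficient
$1/2$, and whose contact structure is overtwisted. We give a short proof of
their theorem. The pseudo-Anosov property comes from a signed count of
triangles that is monotone along orbits of curves, and the coefficient is read
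off from two arcs. Neither invariant laminations nor Gabai's bound on
degeneracy slopes are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $h$ be a homeomorphism of a compact surface that fixes its connected
boundary pointwise. The fractional Dehn twist coefficient $c(h)$ records, as a
rational number of turns, how far $h$ twists about that boundary. The
description we use is given in Section~\ref{basics}.

The invariant goes back to work of Gabai and Oertel on essential laminations
\cite{GO}, and Honda, Kazez, and Mati\'c \cite{HKM} brought it into contact
topology. Gabai \cite{Ga} showed that $|c(h)|\le 1/2$ for the monodromy of a
hyperbolic fibred knot in $S^3$. Starting from one of his examples, Kazez and
Roberts \cite[Theorem~5.6]{KR} proved that the value $1/2$ is attained by
infinitely many such knots whose contact structures are overtwisted. He
\cite{He} later used their method to obtain a slice knot with this
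coefficient. Our purpose is to give a simpler proof of the theorem of Kazez and
Roberts, which appears below as Theorem~\ref{main}.

We keep their construction, a Stallings twist on the $(2,1)$-cable of a fibred
2-bridge knot, and their way of finding an overtwisted disk. We replace the two
hard steps. In \cite{KR} the new monodromy is shown to be pseudo-Anosov by a
case analysis of arcs against the invariant laminations of the companion. Its
coefficient is then confined to $[1/2,1]$, and Gabai's theorem supplies the
exact value.

Section~\ref{basics} collects the facts we need about the circle at infinity.
They also give a quick proof of the bound \cite[Theorem~2.16]{KR} for
stabilizations.

In Section~\ref{cables} we prove Theorem~\ref{pA}, which contains the
pseudo-Anosov theorem \cite[Theorem~3.2]{KR} as a special case. As in
\cite{KR}, we cap off the fibre and compare the reducing curve $A$ of the cable
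with the twisting curve $C$. The new ingredient is a signed count of the
triangles that a third curve forms with $A$ and $C$. Seen from $A$, the count
cannot increase under the monodromy of the cable. Seen from $C$, it decreases
under a right twist about $C$. This rules out periodic curves. Playing left
twists against right twists is the principle of Penner's construction
\cite{Pe}, and the terms of our count are relative twisting numbers of the kind
used in \cite{MM}. A related theorem of Fathi \cite{Fa}, which we do not use,
treats $T_C^nf$ for all but seven consecutive $n$ when the $f$-orbit of $C$
fills.

Section~\ref{applications} describes the knots. The twisting curve is placed so
that two arcs determine the coefficient exactly.

\section{Estimating fractional Dehn twist coefficients}\label{basics}

Surfaces are compact and oriented. A \emph{curve} is an essential,
non-peripheral simple closed curve, taken up to isotopy and made geodesic when
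convenient. We write $i(X,Y)$ for geometric intersection number and $T_X$ for
the right-handed Dehn twist about $X$. Maps are composed from right to left. A
homeomorphism is called pseudo-Anosov if it is freely isotopic to a
pseudo-Anosov map. By Thurston's classification \cite{Th}, this happens exactly
when it has no periodic curve. In that case it has no periodic free isotopy
class of essential arcs either.

Let $S$ be a hyperbolic surface with connected geodesic boundary. Fix a
boundary line $\tilde\partial$ of the universal cover
$\tilde S\subset\mathbb H^2$. Let $\Lambda$ be the set of ideal points of
$\tilde S$ other than the ends of $\tilde\partial$. Order $\Lambda$ clockwise,
that is, from left to right as seen from $\tilde\partial$. A homeomorphism $g$
fixing $\partial S$ pointwise acts on $\Lambda$, preserving order, through its
lift that fixes $\tilde\partial$ pointwise. The twist $T_{\partial S}$ acts as
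the generator $\tau$ of the stabilizer of $\tilde\partial$ that moves points to
the right, and $g$ commutes with $\tau$. The coefficient $c(g)$ is the
translation number of this action (\cite{Ma}, \cite[Theorem~4.16]{IK1}): for
any $x\in\Lambda$,
\[
c(g)=\lim_{n\to\infty}k_n/n,\qquad\text{where }
\tau^{k_n}x\le g^nx<\tau^{k_n+1}x .
\]
Thus $c(T_{\partial S}^{\,j}g^n)=j+n\,c(g)$. If $gx\le x$ for a single $x$,
then $c(g)\le0$, and if $gx\ge x$ for a single $x$, then $c(g)\ge 0$. In
particular, a map with $c(g)>0$ moves every point of $\Lambda$ to the right. It
therefore sends every essential arc to the right, which is to say that it is
\emph{right-veering}.

The next two lemmas are standard; compare \cite{SW,HKM}.

\begin{lemma}\label{clockwise}
Let $X$ be a curve in a hyperbolic surface $S$, closed or not. Suppose that $g$
is supported in a subsurface $W$ and that either
\begin{enumerate}
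\item $W$ is an annulus about $X$ and $g=T_X$, or
\item $\partial W=X$ and $c(g|W)>0$.
\end{enumerate}
Let $U$ be a component of the preimage of $S\setminus W$ in $\tilde S$, and let
$\tilde g$ be the lift of $g$ that fixes $U$ pointwise. Then $\tilde g$ fixes
the ideal points of $U$. Every other ideal point lies in an open interval cut
off by a lift of $X$ adjacent to $U$, and is moved clockwise within that
interval.
\end{lemma}

\begin{proof}
On such an interval, $\tilde g$ preserves order and commutes with the
stabilizer of the lift of $X$. Its clockwise translation number can be computed
on the ideal points of the region just across that lift. It is $1$ in case (1)
and $c(g|W)$ in case (2). Since it is positive, every point moves clockwise.
\end{proof}

\begin{lemma}\label{arcs}
Let $S$ have connected boundary, and let $g$ be a product of Dehn twists about
curves. If some essential arc misses the curves of all the right twists, then
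$c(g)\le0$. If some essential arc misses the curves of all the left twists,
then $c(g)\ge0$.
\end{lemma}

\begin{proof}
Lift the arc to start on $\tilde\partial$, and let $x\in\Lambda$ be an end of
the boundary line on which it finishes. In the first case the right twists fix
$x$, and by Lemma~\ref{clockwise} the left twists move no point to the right.
Each factor therefore maps $\{y\in\Lambda: y\le x\}$ into itself, so $gx\le x$.
The second case is symmetric.
\end{proof}

The following result of Kazez and Roberts is not needed later, but it comes
from the same picture.

\begin{prop}\cite[Theorem~2.16]{KR}
If $h$ is a positive stabilization and its surface has connected boundary, then
$0\le c(h)\le1/2$.
\end{prop}

\begin{proof}
Write $h=T_Xg$, where $g$ fixes the cocore $b$ of the new band and $X$ crosses
$b$ once. List the lifts of $b$ that meet $\tilde\partial$ from left to right
as $b_j$, $j\in\mathbb Z$. Let $x_j$ be the left end of the other boundary line
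met by $b_j$. Then $gx_j=x_j$, and $\tau x_j=x_{j+2}$ because $b$ has two ends.
Exactly one lift $X_j$ of $X$ crosses $b_j$. If $b$ is oriented, one of
$b_j,b_{j+1}$ leaves $\tilde\partial$ and the other arrives there. All
crossings of $X_j$ with lifts of $b$ have the same sign, so $X_j$ misses
$b_{j+1}$. Hence the interval cut off by $X_j$ contains $x_j$ and lies to the
left of $x_{j+1}$. Lemma~\ref{clockwise} gives $x_j<hx_j<x_{j+1}$, and so
$x_0<h^2x_0<\tau x_0$.
\end{proof}

\section{Dehn twists applied to $(2,1)$-cables}\label{cables}

Let $(F,h)$ be an open book for $S^3$ whose binding is a nontrivial knot $k$,
and let $\theta:S^3\setminus k\to\mathbb R/2\pi\mathbb Z$ be its fibration.
Choose a neighborhood $N=\{(z,w):|z|=1,\ |w|\le1\}$ of $k$ on which
$\theta=\arg w$ and $\arg z$ increases along $k$. On
$E=S^3\setminus\operatorname{int}N$, take a flow with $\dot\theta=1$ that is
meridional on $\partial N$ and has return map $h$. Let $F_0,F_1\subset E$ be
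the pages $\theta=0$ and $\theta=\pi$. We identify both with $F$ by flowing
from $F_0$ to $F_1$. Subscripts $0$ and $1$ denote the copies of subsets and
maps of $F$, the maps being extended by the identity.

On $N$ put
\[
q(z,w)=w^2-\tfrac12(1-|w|^2)\,z .
\]
The zero set $K=\{w^2=z/3\}$ is the $(2,1)$-cable of $k$. For each $z$, the map
$\zeta\mapsto\zeta-\frac12(1-|\zeta|)z$ is a homeomorphism of the unit disk,
since it differs from the identity by a contraction and fixes the boundary. So
$(z,w)\mapsto(z,q)$ is an orientation-preserving double cover
$N\to S^1\times D^2$, branched along $q=-z/2$. Consequently $P=q^{-1}[0,1]$ is
a double cover of an annulus branched at one point. It is a pair of pants with
boundary components $K$, $\partial F_0$ and $\partial F_1$. Set
\[
S=F_0\cup P\cup F_1 .
\]
Let $\iota$ be the involution of $S$ that exchanges $F_0$ with $F_1$ and is
$(z,w)\mapsto(z,-w)$ on $P$. Let $\rho$ be $\iota$ followed by a right half
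twist in a collar of $\partial S$. Then $\rho$ fixes $\partial S$ pointwise and
$\rho^2=T_{\partial S}$.

The following formula is that of \cite[Lemma~3.1]{KR}. We derive it from the
coordinates above.

\begin{lemma}\label{monodromy}
The knot $K$ is fibred, with fibre $S$ and monodromy
\[
H_0=\rho\;T_{\partial F_0}^{-1}T_{\partial F_1}^{-1}\,h_1 .
\]
\end{lemma}

\begin{proof}
The functions $2\theta$ on $E$ and $\arg q$ on $N\setminus K$ agree on
$\partial N$. The chosen flow on $E$ and the flow $(e^{2it}z,e^{it}w)$ on $N$
increase them at rate $2$. After smoothing along $\partial N$, they therefore
define an open book with binding $K$ and page $S$. The time $\pi$ maps of the
two flows are $\iota h_1$ on $F_0\cup F_1$ and $\iota$ on $P$.

It remains to match the flows along $\partial N$ and to bring the second to
rest on $K$. The curves $\partial F_0$, $\partial F_1$ and $\partial S$ are all
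oriented by increasing $\arg z$. In a collar of an oriented boundary curve, a
shear that advances the inner edge relative to the boundary twists to the
right. In time $\pi$, the flow on $N$ advances $\partial F_i$ by one full turn
relative to the meridional flow. Interpolating in a collar of $\partial N$ in
$E$ thus contributes a left twist about each $\partial F_i$. In the same time,
the flow advances a neighborhood of $K$ by half a turn along $K$. Bringing it
to rest on $K$ contributes a right half twist, which changes $\iota$ to $\rho$.
\end{proof}

Cap off $\partial S$ with a disk to get a closed surface $\hat S$. In $\hat S$
the curves $\partial F_0$ and $\partial F_1$ become isotopic to a single curve
$A$, whose two sides we identify with $F_0$ and $F_1$. The involution $\iota$
extends to $\hat S$, and $H_0$ induces
\[
f=\iota\,T_A^{-2}\,h_1 .
\]

\begin{thm}\label{pA}
Suppose that $h$ is pseudo-Anosov and $c(h)<1$. Let $C$ be a curve in $S$ such
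that $i(A,C)>0$ in $\hat S$. Then $T_C^nH_0$ is pseudo-Anosov for every
$n\ge1$.
\end{thm}

Theorem~3.2 of \cite{KR} is the case in which $c(h)=0$, $n=1$, and $C$ meets
each $F_i$ in one nonseparating arc, so that $i(A,C)=2$.

We prepare for the proof by defining the count. Give $\hat S$ an
$\iota$-invariant hyperbolic metric. A \emph{triangle} is an ordered triple
$(\alpha,\beta,\gamma)$ of pairwise crossing lines in $\mathbb H^2$. Read
clockwise, their six ends occur in the cyclic order
$\alpha\beta\gamma\alpha\beta\gamma$ or $\alpha\gamma\beta\alpha\gamma\beta$.
We call the triangle positive in the first case and negative in the second. For
curves $X,Y,Z$ in $\hat S$, let $\Delta(X,Y,Z)$ be the signed number of
triangles consisting of a lift of $X$, a lift of $Y$ and a lift of $Z$, counted
modulo deck transformations. Exchanging two lines reverses the sign, so
\begin{equation}\label{skew}
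\Delta(X,Y,Z)=-\Delta(Y,X,Z).
\end{equation}

The next formula shows that the count is finite. Suppose $m=i(X,Y)>0$, and draw
a lift $\tilde X$ as a vertical diameter. Let $L$ and $R$ be the open
semicircles to its left and right, each ordered from bottom to top. Let
$\sigma$ be the upward generator of the stabilizer of $\tilde X$. The lifts of
$Y$ that cross $\tilde X$ are disjoint; number them upward as $Y_j$,
$j\in\mathbb Z$. Define $\phi$ on $L\cup R$ to be $j$ at the ends of $Y_j$, and
$j+\frac12$ between $Y_j$ and $Y_{j+1}$. Then $\phi$ is nondecreasing on $L$
and on $R$, and $\phi\circ\sigma=\phi+m$.

A lift of $Z$ that crosses $\tilde X$ has ends $u\in L$ and $v\in R$. Either it
is one of the $Y_j$, or it shares no end with any of them. In both cases it
crosses exactly $|\phi(u)-\phi(v)|$ of the $Y_j$, and the resulting triangles
have the sign of $\phi(u)-\phi(v)$. Hence
\begin{equation}\label{sum}
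\Delta(X,Y,Z)=\sum\bigl(\phi(u)-\phi(v)\bigr),
\end{equation}
with one term for each of the $i(X,Z)$ $\sigma$-orbits of lifts of $Z$ that
cross $\tilde X$.

\begin{lemma}\label{monotone}
Suppose $i(X,Y)>0$ and $i(A,C)>0$, and let $Z$ be any curve in $\hat S$.
\begin{enumerate}
\item $\Delta(X,Y,T_XZ)\ge\Delta(X,Y,Z)+i(X,Y)\,i(X,Z)$.
\item $\Delta(A,C,gZ)\le\Delta(A,C,Z)$ if $g$ is supported in $F_1$ and
$c(g|F_1)<0$.
\item $\Delta(A,C,\iota Z)\le\Delta(A,C,Z)+i(A,C)\,i(A,Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (2) and (3), take $X=A$ and $Y=C$. Each of the three maps has a lift that
preserves $\tilde X$. Such a lift matches the terms of \eqref{sum} for $Z$
bijectively with the terms for the image of $Z$, so we may compare one term at
a time. Note that clockwise means upward on $L$ and downward on $R$.

(1) Let $\tilde T$ and $\tilde T'$ be the lifts of $T_X$ that fix the regions
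just to the left and just to the right of $\tilde X$, respectively. The twist
is right-handed, so $\tilde T=\sigma^{-1}\tilde T'$. By Lemma~\ref{clockwise},
$\tilde Tu\ge u$ and $\tilde Tv=\sigma^{-1}\tilde T'v\le\sigma^{-1}v$. Each
term rises by at least $m$.

(2) Let $\tilde g$ fix the lift of $F_0$ adjacent to $\tilde X$.
Lemma~\ref{clockwise}, applied to $g^{-1}$, gives $\tilde gu\le u$ and
$\tilde gv\ge v$. No term rises.

(3) Since $\iota$ exchanges the sides of $A$, it lifts to a half turn
$\tilde\iota$ about a point of $\tilde X$. This exchanges $L$ and $R$, reverses
their orders, and conjugates $\sigma$ to $\sigma^{-1}$. The function
$\psi=\phi+\phi\circ\tilde\iota$ is therefore invariant under both
$\tilde\iota$ and $\sigma$. The term $\phi(u)-\phi(v)$ becomes
$\phi(\tilde\iota v)-\phi(\tilde\iota u)$, a change of $\psi(v)-\psi(u)$.
Choose $v'\in R$ in the $\sigma$-orbit of $\tilde\iota u$ with
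$v'\le v<\sigma v'$. Then $\psi(u)=\psi(v')$, and the change is
\[
\bigl(\phi(v)-\phi(v')\bigr)
+\bigl(\phi(\tilde\iota v)-\phi(\tilde\iota v')\bigr)\le m+0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pA}]
Put $V(Z)=\Delta(A,C,Z)$, and factor $f$ as
$\iota\circ T_A^{-1}\circ(T_A^{-1}h_1)$. Each factor preserves $i(A,Z)$. The
map $T_A^{-1}h_1$ has coefficient $c(h)-1<0$ on $F_1$, so by
Lemma~\ref{monotone}(2) it does not raise $V$. By (1), $T_A^{-1}$ lowers $V$ by
at least $i(A,C)\,i(A,Z)$, and by (3), $\iota$ raises $V$ by at most the same
amount. Thus $V(fZ)\le V(Z)$. On the other hand, \eqref{skew} and (1) with
$(X,Y)=(C,A)$ give $V(T_CZ)\le V(Z)-i(A,C)\,i(C,Z)$. Therefore
\begin{equation}\label{drop}
V(T_C^nfZ)\le V(Z)-n\,i(A,C)\,i(C,fZ).
\end{equation}

Suppose that $T_C^nH_0$ has a periodic curve. That curve is not peripheral, so
it remains essential in $\hat S$, where it is periodic under $T_C^nf$. Summing
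\eqref{drop} over its orbit shows that $i(C,fZ)=0$ for every $Z$ in the orbit.
So $T_C^nf$ agrees with $f$ on the orbit, which consequently consists of
$f$-periodic curves disjoint from $C$.

Now $f^2=T_A^{-4}h_0h_1$. An $f$-periodic curve other than $A$ would either lie
in one side of $A$ or meet both sides in essential arcs. It would thus yield a
periodic curve or arc for $h$, which is impossible. The only $f$-periodic curve
is $A$, and $A$ is not disjoint from $C$. This contradiction proves the
theorem.
\end{proof}

\section{Applications}\label{applications}

An open book determines a contact structure \cite{Gi}. Honda, Kazez, and
Mati\'c \cite{HKM} proved that the monodromy is right-veering whenever this
structure is tight, and asked whether the converse holds for open books that
cannot be destabilized. Lekili \cite{Le}, Lisca \cite{Li}, and Ito and Kawamuro
\cite{IK2} answered negatively with planar pages. The knots of \cite{KR} were
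proposed as counterexamples with connected binding.

A curve on a page in $S^3$ is \emph{untwisted} if the framing it receives from
the page is its Seifert framing. The first assertion below is due to Stallings
\cite{St}, and the second is \cite[Corollary~5.4]{KR}. We include the short
argument.

\begin{prop}\label{stallings}
Let $(S,g)$ be an open book for $S^3$, and let $C\subset S$ be nonseparating,
unknotted and untwisted. For every $n$, the pair $(S,T_C^ng)$ is an open book
for $S^3$, and its contact structure is overtwisted.
\end{prop}

\begin{proof}
Composing the monodromy with $T_C^n$ performs $-1/n$ surgery on $C$ relative to
the page framing. This is $-1/n$ surgery on an unknot, and it returns $S^3$. A
parallel copy $C'$ of $C$ in the page is a Seifert longitude of $C$. It bounds
a disk in the exterior of $C$ that induces the page framing on $C'$. The
surgery leaves this disk intact, so $C'$ is unknotted and untwisted in the new
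open book.

By Legendrian realization \cite{Ho,Et}, a nonseparating curve on a page can be
made Legendrian with contact framing equal to the page framing. Then $C'$ is a
Legendrian unknot with Thurston--Bennequin invariant $0$, and no such unknot
exists in a tight contact structure \cite{El}.
\end{proof}

\begin{example}\label{knots}
Fix $d\ge2$. Plumb $2d$ Hopf bands in a row, with cores $a_1,\dots,a_{2d}$,
taking the odd bands positive and the even bands negative. Plumb the last band
on the positive side of the surface formed by the others. The result is a fibre
surface $F$ of genus $d$ with connected boundary. Its monodromy $h$ is a
product, in some order, of one right twist about each odd core and one left
twist about each even core \cite{St}. The odd cores and the even cores are two
multicurves that together fill $F$, and by Penner's theorem \cite{Pe} any such
product is pseudo-Anosov.

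Let $e$ be a cocore of the second band that avoids the plumbing squares. It
crosses $a_2$ once and misses the other cores, so $c(h)\le0$ by
Lemma~\ref{arcs}.

Write $a=a_{2d-1}$ and $b=a_{2d}$, and let $Q$ be the square in which their
bands are plumbed. Let $\delta\subset Q$ be a segment from the point $a\cap b$
to a corner $p\in\partial F$ of $Q$. Form the cable as in
Section~\ref{cables}, with coordinates in which $z=-1$ at $p$. The diameter
$s=\{z=-1,\ -1\le w\le1\}$ lies in $P$ and joins the two copies of $p$. Thus
\[
\Gamma=(a\cup\delta)_0\;\cup\;s\;\cup\;(b\cup\delta)_1
\]
is a graph in $S$ consisting of two loops joined by an arc. Its regular
neighborhood in $S$ is a pair of pants. Two of the boundary curves are parallel
to the copy of $a$ in $F_0$ and the copy of $b$ in $F_1$. Let $C$ be the third,
the band sum of these two loops.
\end{example}

\begin{lemma}\label{curve}
The curve $C$ is nonseparating, unknotted and untwisted, and $i(A,C)>0$.
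\end{lemma}

\begin{proof}
Modulo $2$, $C$ is homologous to the sum of the two loops of $\Gamma$. It
therefore has odd intersection number with the copy of $b$ in $F_0$ and with
the copy of $a$ in $F_1$. So $C$ is nonseparating, and it cannot be isotoped
into either side of $A$.

Slide $s$ across the half disk $\{z=-1,\ \operatorname{Im}w\ge0\}$ onto the
flow line $p\times[0,\pi]$. Now $\Gamma$ lies in the product
$F\times[0,\pi]$ between $F_0$ and $F_1$. After an isotopy, this product is a
thin neighborhood of the plumbed surface $F$, with $F_1$ on its positive side.
The plumbing sphere of the last band meets $F$ in $Q$. It bounds a ball
containing $b\cup\delta$ on the positive side, and a ball containing
$a\cup\delta$ on the negative side. The push-offs $(b\cup\delta)_1$ and
$(a\cup\delta)_0$ lie in the interiors of these balls, so the sphere meets
$\Gamma$ in a single point of $s$.

It follows that $C$ is the connected sum of the two loops of $\Gamma$, which
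are unknots. The loops have linking number $0$, and their page framings are
$-1$ and $+1$. By bilinearity of the Seifert form, the page framing of $C$ is
$-1+1=0$.
\end{proof}

\begin{prop}\label{half}
In Example~\ref{knots}, $c(T_C^nH_0)=1/2$ for every $n\ge1$.
\end{prop}

\begin{proof}
Put $D=T_{\partial F_0}^{-1}T_{\partial F_1}^{-1}$. Conjugation by $\rho$ fixes
$D$, takes $h_1$ to $h_0$, and takes $T_C$ to $T_{\iota C}$. Since
$\rho^2=T_{\partial S}$, Lemma~\ref{monodromy} gives
\[
(T_C^nH_0)^2=T_{\partial S}\,G,\qquad
G=T_C^n\,D\,h_0\,T_{\iota C}^n\,D\,h_1 .
\]
It is enough to show that $c(G)=0$, and we apply Lemma~\ref{arcs} twice.

The left twists in $G$ are about curves in $F_0\cup F_1$. These miss an arc in
$P$ that separates $F_0$ from $F_1$, so $c(G)\ge0$.

The right twists in $G$ are about $C$, $\iota C$, and the copies of the odd
cores. Since $d\ge2$, the arc $e$ misses $a\cup b\cup\delta$ as well as the odd
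cores. Extend $e_0\subset F_0$ to $\partial S$ by two disjoint arcs in
$P\setminus s$, for instance arcs on which $z$ is constant. The resulting arc
is essential, because it crosses the copy of $a_2$ in $F_0$ once. It misses
$\Gamma\cup\iota\Gamma$ and all copies of the odd cores, so $c(G)\le0$.
\end{proof}

\begin{thm}\label{main}\cite[Theorem~5.6]{KR}
Infinitely many fibred knots in $S^3$ have right-veering, pseudo-Anosov
monodromy with fractional Dehn twist coefficient $1/2$ and support an
overtwisted contact structure.
\end{thm}

\begin{proof}
For $d\ge2$ and $n\ge1$, take $(S,T_C^nH_0)$ as in Example~\ref{knots}. By
Lemma~\ref{curve} and Proposition~\ref{stallings}, this is an open book for
$S^3$ with connected binding and overtwisted contact structure. The monodromy
is pseudo-Anosov by Theorem~\ref{pA}. Its coefficient is $1/2$ by
Proposition~\ref{half}, so it is right-veering. The binding has genus $2d$, so
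different values of $d$ give different knots.
\end{proof}

Conjecture~4.7 of \cite{KR} predicts that none of these open books can be
destabilized. The arguments above do not address that question.

\end{document}
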